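\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\G{\Gamma}
\def\L{\mathcal{L}}
\def\D{\mathcal{D}}
\def\1{{\bf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{The valencies of graphs whose normalized Laplacian has three eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the connected graphs on $n$ vertices with three distinct normalized Laplacian eigenvalues whose minimum valency is at most $n^c$ or at least $8n^{3/4}$, where $c>0$ is an absolute constant. Apart from the strongly regular graphs, only three families occur. A new family shows that the exponent $3/4$ cannot be lowered beyond $2/3$. We also show that the number of distinct valencies is unbounded as soon as double edges, or a fourth eigenvalue, are allowed.
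\end{abstract}

\section{Introduction}

A connected regular graph with three distinct eigenvalues is strongly regular. What happens without regularity depends on the matrix that is used. For the adjacency matrix, this was studied by Muzychuk and Klin \cite{MK} and Van Dam \cite{vD}, and more recently in \cite{CGGK,GY}. De Caen asked whether three eigenvalues force a connected graph to have at most three distinct valencies. Van Dam, Koolen, and Xia \cite{DKX} showed that four eigenvalues do not bound the number of valencies.

For the normalized Laplacian \cite{Ch}, the subject was started by Van Dam and Omidi \cite{DO} and, independently, by Cavers \cite{Ca}. Van Dam and Omidi characterized the graphs with three eigenvalues by weighted numbers of common neighbors, constructed examples from designs and conference graphs, and determined the graphs with minimum valency one. They left two problems: to classify these graphs beyond very special classes, and to bound their number of distinct valencies. Later work has dealt with the case that one of the eigenvalues equals $1$ \cite{HH}, and with eigenvalues of very large multiplicity \cite{TW}.

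In this paper, we solve the classification problem for all graphs whose minimum valency $\delta$ lies outside the range $n^c<\delta<8n^{3/4}$. The answer is that the families in \cite{DO}, after one small extension, are the only ones. In particular, for each $\delta$ there are only finitely many further graphs, and the number of distinct valencies is bounded by a polynomial in $\delta$ alone.

Inside the range, we find new examples. One family has $\delta$ of order $n^{2/3}$, and we show that this order is the exact threshold if the non-trivial eigenvalues have sum at most $2$. Another family has three eigenvalues and arbitrarily many valencies, but a small proportion of its edges is double. We do not settle whether the number of valencies of a {\em simple} graph with three eigenvalues is bounded by an absolute constant.

\section{Basics}

Unless stated otherwise, $\G$ is a connected simple graph with $n$ vertices and $e$ edges. We write $d_u$ for the valency of $u$, $\delta$ for the minimum valency, and $\bar d=2e/n$ for the average valency. Let $A$ be the adjacency matrix and $D$ the diagonal matrix of valencies. The {\sl normalized Laplacian} is $\L=I-D^{-1/2}AD^{-1/2}$, and its eigenvalues are called the $\L$-eigenvalues of $\G$.

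We mostly work with the transition matrix $P=D^{-1}A$, which is similar to $I-\L$, and self-adjoint for the inner product $\langle f,g\rangle=\sum_u d_uf_ug_u$. If $\G$ has three $\L$-eigenvalues $0<\theta_2<\theta_1$, then $P$ has eigenvalues $1$, $r=1-\theta_2$, and $-s=1-\theta_1$. The eigenvalue $1$ is simple, with the all-ones eigenvector $\1$, and $0\le r<1$ and $0<s\le1$ by \cite[Lemma 1.7]{Ch}. We put
$$t=\frac{\theta_1\theta_2}{2e},\qquad\text{so that}\qquad 0<t\le\frac{2}{n\bar d}.$$
The {\sl weight} of a set of vertices is the sum of $1/d_w$ over its elements $w$. Let $\hat d_u$ be the weight of the set of neighbors of $u$. The weight of the set of common neighbors of distinct vertices $u$ and $v$ is denoted by $\hat\lambda_{uv}$ if they are adjacent, and by $\hat\mu_{uv}$ otherwise.

\begin{lem}[{\cite[Thm. 1]{DO}}]\label{eqs}
If $\G$ has three $\L$-eigenvalues, then
\begin{align}
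\hat d_u&=td_u^2+rs\,d_u,\label{e1}\\
\hat\lambda_{uv}&=td_ud_v+r-s,\label{e2}\\
\hat\mu_{uv}&=td_ud_v.\label{e3}
\end{align}
\end{lem}

We note some consequences. Let $d$ and $y$ be the vectors with entries $d_u$ and $y_u=1/d_u$, and let $\tilde d=\frac1{2e}\sum_ud_u^2$. From (\ref{e1}), $\sum_u\hat d_u=n$, and $\tr P^2=\sum_u\hat d_u/d_u$, we obtain
\begin{equation}\label{e4}
Py=td+rs\1,\qquad rs=\frac1{\bar d}-t\tilde d<\frac1{\bar d},\qquad \tr P^2=\theta_1\theta_2+nrs.
\end{equation}
The first of these equations shows that
\begin{equation}\label{e5}
\text{every vertex has a neighbor $w$ with } rs\,d_w<1.
\end{equation}
We shall also use the following known cases. A {\sl cone} over a graph is obtained by adding a vertex that is adjacent to all others.

\begin{lem}\label{known}
Let $\G$ be a connected graph on $n\ge3$ vertices.\\
{\rm (i) \cite[Cor. 1]{DO}} If $\G$ is regular, then it has three $\L$-eigenvalues if and only if it is strongly regular.\\
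{\rm (ii) \cite[Thm. 2.1]{HH}} $\G$ has three $\L$-eigenvalues with $r=0$ if and only if it is complete bipartite, or a non-complete regular complete multipartite graph.\\
{\rm (iii) \cite[Prop. 7]{DO}} If $\delta=1$, then $\G$ has three $\L$-eigenvalues if and only if it is a star, or the cone over the disjoint union of a single vertex and a conference graph.
\end{lem}

\section{The classification}

Let $\D$ be a Steiner system, that is, a $2$-design in which any two points lie in exactly one block. Let $k\ge2$ be its block size and $\rho$ its replication number; we allow $\D$ to have just one block. For $m\ge1$, the graph $\G(\D,m)$ has as vertices the blocks of $\D$ and $m$ copies of each point. For each point, its copies and the blocks through it form a clique, and there are no other edges. The cases where $m=1$, where $\D$ is a projective plane, and where $\D$ has one block appear in \cite{DO}. In the last case, $\G(\D,m)$ is the cone over a disjoint union of cliques of size $m$.

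Let $X$ be the incidence matrix of the vertices and the above cliques, and let $T$ be the diagonal matrix with entry $1$ for a copy of a point and $k$ for a block. Then
$$A+T=XX^\top,\qquad D=(m+\rho-1)T,\qquad X^\top T^{-1}X=\Big(m+\frac{\rho-1}k\Big)I+\frac1kJ.$$
The last matrix has two distinct eigenvalues, both positive, and $X$ has more rows than columns. So $T^{-1}XX^\top$ has three distinct eigenvalues, and hence $\G(\D,m)$ has three $\L$-eigenvalues.

\begin{thm}\label{main}
There is a constant $c>0$ with the following property. Let $\G$ be a connected graph on $n\ge3$ vertices with $\delta\le n^c$ or $\delta\ge8n^{3/4}$. Then $\G$ has three $\L$-eigenvalues if and only if it is one of the following.\\
{\rm (i)} A strongly regular graph,\\
{\rm (ii)} a complete bipartite graph,\\
{\rm (iii)} a graph $\G(\D,m)$,\\
{\rm (iv)} the cone over the disjoint union of a single vertex and a conference graph.
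\end{thm}

We have seen that all these graphs have three $\L$-eigenvalues. We call any other connected graph with three $\L$-eigenvalues {\sl exceptional}. By Lemma \ref{known}, an exceptional graph is non-regular, and has $r>0$ and $\delta\ge2$. Theorem \ref{main} will follow from Propositions \ref{large} and \ref{small}. Because the listed graphs have at most three valencies, it has the following two consequences.

\begin{cor}
For each $\delta$, there are only finitely many exceptional graphs with minimum valency $\delta$.
\end{cor}

\begin{cor}
A connected graph with three $\L$-eigenvalues has at most $\max\{3,\delta^{1/c}\}$ distinct valencies. It has at most two if $\delta\ge8n^{3/4}$.
\end{cor}

\section{Two eigenvalue bounds}

In this section, we bound $s$ from both sides. The lower bound is the place where regular and non-regular graphs behave differently.

\begin{lem}\label{lower}
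If $\G$ is non-regular with three $\L$-eigenvalues, then $\theta_1\theta_2\,\delta\le sn$.
\end{lem}

\begin{proof}
Let $f=y-\1/\bar d$ and $V=\sum_u(d_u-\bar d)^2>0$. Then $\langle f,\1\rangle=0$, so (\ref{e4}) gives
$$\langle f,Pf\rangle=t\langle f,d\rangle=-\frac{tV}{\bar d},\qquad\text{whereas}\qquad
\langle f,f\rangle=\sum_u\frac{(d_u-\bar d)^2}{d_u\bar d^{\,2}}\le\frac{V}{\delta\bar d^{\,2}}.$$
Because $\langle f,Pf\rangle\ge-s\langle f,f\rangle$, we find that $t\bar d\,\delta\le s$. Finally, $t\bar d=\theta_1\theta_2/n$.
\end{proof}

For the upper bound, we adapt the Krein condition and the absolute bound for strongly regular graphs (see \cite{BH}, and \cite{BR} for an absolute bound for non-regular graphs). Let $h=\frac1n\sum_u1/d_u$.

\begin{lem}\label{upper}
If $\G$ has three $\L$-eigenvalues and $r>0$, then $s^3\le32h$ or $s\le4n^{-1/4}$.
\end{lem}

\begin{proof}
Let $G=rD-A+\frac{1-r}{2e}dd^\top$. The matrix $D^{-1/2}GD^{-1/2}$ has eigenvalues $0$ and $r+s$. So $G$ is positive semidefinite, and hence so is its entrywise cube. Put $g_{uv}=\frac{1-r}{2e}d_ud_v$. For distinct non-adjacent vertices we have $G_{uv}=g_{uv}$, for adjacent vertices we have
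$$G_{uv}^3=g_{uv}^3-(3g_{uv}^2-3g_{uv}+1)\le g_{uv}^3-\tfrac14,$$
and on the diagonal we have $G_{uu}^3\le4r^3d_u^3+4g_{uu}^3$. Summing over ordered pairs, we obtain
$$0\le\sum_{u,v}\frac{G_{uv}^3}{d_u^2d_v^2}\le\frac4{2e}+4r^3nh-\frac14\sum_{u\sim v}\frac1{d_u^2d_v^2}.$$
By the Cauchy-Schwarz inequality and (\ref{e4}), the last sum is at least $(\tr P^2)^2/2e\ge(nrs)^2/2e$. Therefore
$$(nrs)^2\le16+16r^3n^2\bar d\,h.$$
If $nrs\ge6$, then it follows that $s^2\le32r\bar d\,h$, and so $s^3\le32h$ by (\ref{e4}).

Now suppose that $nrs<6$, and let $m$ be the multiplicity of $-s$. Then $1+ms^2\le\tr P^2<8$. The matrix $Y=A-rD$ has rank $m+1$, so its entrywise square $Y\circ Y$ has rank at most $\binom{m+2}2$. Because $Y\circ Y-Y=r^2D^2+rD$ is non-singular, we have $n\le\binom{m+2}2+m+1\le5m^2$. Hence $s^2<7\sqrt{5/n}<16/\sqrt n$.
\end{proof}

\section{Large minimum valency}

If $\delta$ is large, then the two bounds are compatible only if $\theta_2$ is small. In that case we can recover the cliques of $\G(\D,m)$, by an argument in the spirit of the claw bound for strongly regular graphs \cite{N}.

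\begin{lem}\label{cliques}
Let $\G$ be non-regular with three $\L$-eigenvalues. If $r\ge\frac12$ and $\delta\ge3n^{2/3}$, then $\G$ is a graph $\G(\D,m)$.
\end{lem}

\begin{proof}
Let $\varepsilon=2n^2/\delta^3$, so that $\varepsilon<\frac16$. By (\ref{e4}) and Lemma \ref{lower},
$$s<\frac2\delta\le\varepsilon,\qquad1-r\le\theta_1\theta_2<\frac{2n}{\delta^2}\le\varepsilon,\qquad tn^2=\frac{\theta_1\theta_2n}{\bar d}<\varepsilon.$$
Let $U$ be the set of vertices $u$ with $rs\,d_u<1$, and let $u\in U$. Then $\hat d_u<1+\varepsilon$ by (\ref{e1}). If $v$ and $w$ are distinct neighbors of $u$, then $\hat\lambda_{uv}$ and $\hat\lambda_{uw}$ both exceed $1-2\varepsilon$ by (\ref{e2}). So the common neighbors of $u$, $v$, and $w$ have weight more than $1-5\varepsilon>\varepsilon>td_vd_w$, and (\ref{e3}) shows that $v$ and $w$ are adjacent. Thus $u$ and its neighbors form a clique $C_u$.

If $u,u'\in U$ are adjacent, then $C_u=C_{u'}$, and the difference of their unit vectors is an eigenvector of $P$ with eigenvalue $-1/d_u$. By (\ref{e5}), every vertex has a neighbor in $U$. So all vertices of $U$ have valency $a=1/s$, and conversely every vertex of valency $a$ is in $U$. For a neighbor $v$ of $u\in U$ we have $\hat d_u=\hat\lambda_{uv}+1/d_v$, which reduces to
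$$(d_v-a)\Big(ta-\frac1{ad_v}\Big)=0.$$
Hence all vertices outside $U$ have valency $b=1/(ta^2)$, and $b\ne a$ because $\G$ is non-regular.

The cliques $C_u$ cover $\G$, so there are at least two of them, and each vertex of $U$ lies in exactly one. If $C_u\ne C_{u'}$, then $\hat\mu_{uu'}=ta^2=1/b$, so these cliques meet in exactly one vertex. If $C_u$ has $m$ vertices in $U$, then (\ref{e1}) gives
$$r=\frac{m-1}a+\frac{a-m}b,$$
and so $m$ does not depend on $u$. If $w\notin U$ lies in $k$ of the cliques, then it has $km$ neighbors in $U$, and (\ref{e1}) gives
$$1+km\Big(\frac1a-\frac1b\Big)=\frac b{a^2}+\frac{rb}a=1+\frac{m(b-a)}{a^2}.$$
Therefore $k=b/a$. In particular $k\ge2$, and these $k$ cliques contain all $b$ edges on $w$. Taking the cliques as points and the vertices outside $U$ as blocks, we obtain a Steiner system $\D$ with $\G=\G(\D,m)$.
\end{proof}

\begin{prop}\label{large}
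An exceptional graph has $\delta<8n^{3/4}$. If $\theta_1+\theta_2\le2$, then it has $\delta<3n^{2/3}$.
\end{prop}

\begin{proof}
If $\delta\ge8n^{3/4}$, then $s\le4n^{-1/4}$ by Lemma \ref{upper} and $h\le1/\delta$. If $\theta_1+\theta_2\le2$ and $\delta\ge3n^{2/3}$, then $s\le r$, and so $s<\delta^{-1/2}$ by (\ref{e4}). In both cases, Lemma \ref{lower} gives $1-r\le sn/\delta\le\frac12$. Now Lemma \ref{cliques} shows that the graph is not exceptional.
\end{proof}

\section{Small minimum valency}

In this section, we complete the proof of Theorem \ref{main}.

\begin{prop}\label{small}
There is a constant $c>0$ such that every exceptional graph has $\delta>n^c$.
\end{prop}

Suppose that this is false. Because exceptional graphs have $\delta\ge2$, there is then a sequence of them with $n\to\infty$ and $\delta=n^{o(1)}$. After passing to a subsequence, we have $\bar d=n^{\gamma+o(1)}$ for some $\gamma\in[0,1]$. The next three lemmas exclude every value of $\gamma$. In these, $\G$ is a sufficiently large member of the sequence, and $\alpha\preceq\beta$ means that $|\alpha|\le n^{o(1)}\beta$, uniformly in the vertices involved.

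\begin{lem}
We have $\gamma>0$.
\end{lem}

\begin{proof}
Suppose that $\bar d\preceq1$. Call a vertex {\sl light} if its valency is at most $n^{1/4}$, and let $H$ be the set of remaining vertices, so that $|H|\preceq n^{3/4}$. Two non-adjacent light vertices have $\hat\mu\le2n^{-1/2}$, and so they have no light common neighbor. Hence the light vertices induce a disjoint union of cliques.

For light vertices $u$ and $v$ (possibly equal), let $G_{uv}$ be the weight of the set of their common neighbors in $H$. This defines a Gram matrix of rank at most $|H|$. By (\ref{e3}), the matrix $[G_{uv}-td_ud_v]$ is block diagonal, with one block for each clique. Call a clique {\sl typical} if its block is zero. By considering the rank, we see that at most $|H|+1$ cliques are not typical.

At least $n/2$ vertices have valency at most $2\bar d$, and they lie in at least $n^{1-o(1)}$ cliques. So at least two of these cliques are typical. On the union of all typical cliques we have $G_{uv}=td_ud_v$, which has rank one. Hence these vertices all have the same non-empty set $H_0$ of neighbors in $H$, and the same valency $a\le2\bar d$; the weight of $H_0$ is $ta^2$. In particular, all typical cliques have the same size $m$. The difference of the characteristic vectors of two of them is an eigenvector of $P$, which shows that $r=(m-1)/a$. Because $r>0$, we have $m\ge2$. Then $-1/a$ is an eigenvalue too, so $s=1/a\le r$.

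Let $u$ be in a typical clique, and let $v\ne u$ be non-adjacent to $u$. Their common neighbors lie in $H_0$, so (\ref{e3}) gives $d_v\le a$. It follows that $H=H_0$, and that at most $a+(a+1)^2\preceq1$ vertices lie outside the typical cliques. Suppose that $H$ contains two vertices, and let $f$ be the difference of their unit vectors. Then $Af$ vanishes on the typical cliques, so $\langle Pf,Pf\rangle\preceq1$. But all eigenvalues of $P$ have absolute value at least $s$, so $\langle Pf,Pf\rangle\ge s^2\langle f,f\rangle\ge n^{1-o(1)}$, a contradiction.

So $H$ consists of one vertex. By (\ref{e3}), every $v$ as above is adjacent to it, and has valency $a$. Thus $\G$ is the cone over a disjoint union of cliques of size $m$, which is not exceptional.
\end{proof}

From now on, $u$ is a fixed vertex of valency $\delta$, $N$ is its set of neighbors, $W$ is the set of remaining vertices, and $\sigma=\max\{r,s\}$.

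\begin{lem}\label{dense}
We have $\gamma=1$. Moreover, $\sigma\preceq n^{-1/4}$, $t=n^{-2+o(1)}$, and $d_v\ge n^{1-o(1)}$ for all $v\ne u$.
\end{lem}

\begin{proof}
By (\ref{e1}) and (\ref{e4}), we have $\hat d_u\le3\delta/\bar d$, so $d_v\ge\bar d/(3\delta)$ for $v\in N$. The same bound holds for $v\in W$, because then $t\delta d_v=\hat\mu_{uv}\ge1/n$. Hence $h\preceq1/\bar d$, and Lemma \ref{upper} gives $s\preceq\bar d^{\,-1/4}$. By (\ref{e2}), we have $r\le s+\hat d_u$. So $\sigma\preceq\bar d^{\,-1/4}$. Because $\gamma>0$, it follows that $\sigma\to0$ and $t=(1+o(1))/(n\bar d)$. It remains to show that $\gamma=1$.

Suppose that $\gamma<1$, and let $f=y-\1/\bar d$. Then $\langle f,\1\rangle=0$, $\langle f,f\rangle\le nh$, and $Pf=t(d-\tilde d\1)$ by (\ref{e4}). Therefore
$$\sum_vd_v(d_v-\tilde d)^2\le\frac{\sigma^2nh}{t^2}\preceq\sigma^2n^3\bar d.$$
At least $n/2-1$ vertices have $\bar d/(3\delta)\le d_v\le2\bar d$, and so $\tilde d\preceq\bar d+\sigma n$. Thus $\tilde d\le n^{1-\eta}$ for some fixed $\eta>0$, and (\ref{e4}) gives $rs=(1-o(1))/\bar d$.

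By (\ref{e5}), there is a vertex $w\in N$ with $d_w\le2\bar d$. It has at least $d_w-\delta\ge\bar d\,n^{-o(1)}$ neighbors $v$ in $W$. Each of these satisfies $t\delta d_v=\hat\mu_{uv}\ge1/d_w$, and hence $d_v\ge n^{1-o(1)}$. But then $\tilde d\ge n^{1-o(1)}$, a contradiction.
\end{proof}

In the remaining case, the equation $Py=td+rs\1$ acts as a contraction on the valencies. This forces the distance partition of $u$ to be equitable, after which a divisibility argument applies.

\begin{lem}
The case $\gamma=1$ does not occur.
\end{lem}

\begin{proof}
Let $y_0=|W|/\sum_{v\in W}d_v$, and let $f$ be equal to $y-y_0\1$ on $W$ and zero elsewhere. Then $\langle f,\1\rangle=0$. For $v\ne u$, put
$$g_v=\frac1{d_v}\sum_{w\in N,\ w\sim v}(y_w-y_0),$$
so that $g_v\preceq n^{-2}$ by Lemma \ref{dense}. By (\ref{e4}),
\begin{align}
td_v&=y_0-rs+(Pf)_v+g_v\qquad(v\in W),\label{e6}\\
td_v-\frac{1/\delta-y_0}{d_v}&=y_0-rs+(Pf)_v+g_v\qquad(v\in N).\label{e7}
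\end{align}
Both left hand sides, as functions of $d_v$, have derivative at least $t$.

For a vector $x$, let $\|x\|_*$ be the ordinary Euclidean distance from its restriction to $W$ to the constant vectors. Then $\|y\|_*\preceq n^{-2}\|d\|_*$. Because $y_0$ minimizes $\sum_{v\in W}d_v(y_v-y_0)^2$, we obtain
\begin{equation}\label{e8}
\langle f,f\rangle\le n\|y\|_*^2\preceq n^{-3}\|d\|_*^2.
\end{equation}
It follows that $\|Pf\|_*^2\preceq n^{-1}\sigma^2\langle f,f\rangle\preceq\sigma^2n^{-4}\|d\|_*^2$, so $\|Pf\|_*\le\frac t2\|d\|_*$. Now (\ref{e6}) gives
\begin{equation}\label{e9}
\|d\|_*\preceq n^2\|g\|_*.
\end{equation}

We use (\ref{e9}) twice. First, it gives $\|d\|_*\preceq n^{1/2}$. By (\ref{e8}) we then have $\sum_vf_v^2\preceq n^{-3}$, and so $(Pf)_v\preceq n^{-2}$ for all $v\ne u$ by the Cauchy-Schwarz inequality. Let us say that a vector has {\sl spread} $\preceq\beta$ if any two of its entries on $N$, and any two of its entries on $W$, differ by $\preceq\beta$. By (\ref{e6}) and (\ref{e7}), $d$ has spread $\preceq1$, and hence $y$ has spread $\preceq n^{-2}$. By (\ref{e2}) and (\ref{e3}), the vector with entries $\sum_{w\in N,\,w\sim v}y_w$ has spread $\preceq n^{-2}$ too. Each of these sums has at most $\delta$ terms, which are at least $1/n$ and differ by $\preceq n^{-2}$. So the number of neighbors in $N$ is constant on $N$, and it is constant on $W$.

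This implies that $g$ has spread $\preceq n^{-3}$. Using (\ref{e9}) again, we find that $\|d\|_*\preceq n^{-1/2}$. Because valencies are integers, all vertices in $W$ have the same valency, say $b$. So $f=0$, and (\ref{e7}) shows that the valencies on $N$ differ by $\preceq n^{-1}$. So they are all equal as well, say to $a$.

Let $\mu$ be the number of neighbors in $N$ of a vertex of $W$. By (\ref{e3}) we have $t=\mu/(\delta ab)$, so $1\le\mu\le\delta$, and (\ref{e1}) for $u$ gives $rs=(b-\mu)/(ab)$. For a vertex of $W$, equation (\ref{e1}) now reduces to
$$\delta(a-b)(b-\mu)=\mu b(b-\delta).$$
Hence $b-\mu$ divides $\mu^2(\mu-\delta)$. Because $b\ge n^{1-o(1)}$, it follows that $\mu=\delta$, and then $a=2b$. For a vertex of $N$, equation (\ref{e1}) finally gives $1/\delta+2=3+o(1)$. This contradicts $\delta\ge2$.
\end{proof}

This proves Proposition \ref{small}, and thereby Theorem \ref{main}.

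\section{Constructions}

In this section, we construct graphs whose minimum valency lies in the range that Theorem \ref{main} does not cover. We allow multiple edges here, but no loops. The entries of $A$ are then the edge multiplicities, and $D$, $P$, and $\L$ are defined as before.

\subsection{Pairs of partitions}

Let $q\ge2$ and $p$ be positive integers, and let $B$ be a set of size $qp$. For a partition $\pi$ of $B$ into $|\pi|$ classes of equal size, let $U(\pi)$ be the space of vectors in $\mathbb R^B$ that are constant on the classes and have sum zero. Suppose that we are given
\begin{itemize}
\item the adjacency matrix $M$ of a regular multigraph on $B$ with valency $q(q-1)$;
\item $q$ pairs $(\pi_i,\pi_i')$ of such partitions, with $|\pi_i||\pi_i'|=p$, for which the $2q$ spaces $U(\pi_i)$ and $U(\pi_i')$ are mutually orthogonal and lie in the kernel of $M$.
\end{itemize}
We extend the multigraph by one new vertex for each class of each of the $2q$ partitions. Each class is joined to its elements, and each class of $\pi_i$ is joined to each class of $\pi_i'$. Call the result $\G$. The vertices in $B$ have valency $q(q+1)$, and the classes of $\pi$ have valency $(q+1)p/|\pi|$. Let $Z$ be the orthogonal complement in $\mathbb R^B$ of $\1$ and all the spaces $U(\pi)$.

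\begin{lem}\label{pairs}
The eigenvalues of the transition matrix of $\G$ are $1$, which is simple, $\pm\frac1{q+1}$, and the eigenvalues of $\frac1{q(q+1)}M$ on $Z$. In particular, $\G$ is connected, and if $M^2=q^2I$ on $Z$, then it has three $\L$-eigenvalues $0$ and $1\pm\frac1{q+1}$.
\end{lem}

\begin{proof}
We extend all vectors by zeros. On $Z$, the matrix $P$ acts as $\frac1{q(q+1)}M$, whose eigenvalues are less than $1$. For $f\in U(\pi)$, let $f^*$ be the corresponding vector on the classes of $\pi$. Because $f$ sums to zero on each class of every other partition, we have
$$Pf=\frac q{q+1}f^*,\qquad Pf^*=\frac1{q(q+1)}f.$$
This gives the eigenvalues $\pm\frac1{q+1}$.

It remains to consider the span of $\1_B$ and the characteristic vectors $\1_\pi$ of the sets of classes. If $\pi'$ is the partner of $\pi$, then $P\1_\pi=\frac1{q+1}\1_{\pi'}+\frac1{q(q+1)}\1_B$. So the combinations of the $\1_\pi$ whose coefficients sum to zero form an invariant space with eigenvalues $\pm\frac1{q+1}$. The last two eigenvalues are those of the quotient matrix $\frac1{q+1}\left[\begin{smallmatrix}q-1&2\\q&1\end{smallmatrix}\right]$ for $B$ and its complement, namely $1$ and $-\frac1{q+1}$.
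\end{proof}

Note that these eigenvalues do not depend on the way in which $p$ is factorized in each pair, whereas the valencies do.

\subsection{Biregular graphs}

We first take for $M$ a graph of the kind introduced by Wallis \cite{W} and Fon-Der-Flaass \cite{F}, and generalized by Muzychuk \cite{M}. Greaves and Yip \cite{GY} used such graphs to construct biregular graphs with three adjacency eigenvalues.

\begin{prop}\label{sharp}
For each power of two $q\ge4$, there is an exceptional (simple) graph on $\frac12q^2(q+3)$ vertices, with valencies $\frac12q(q+1)$ and $q(q+1)$, and with $\L$-eigenvalues $0$ and $1\pm\frac1{q+1}$.
\end{prop}

\begin{proof}
Let $F=\mathbb F_q$, let $K$ be the additive group $F/\mathbb F_2$, and let $B=F\times F\times K$, so that $p=q^2/2$. Join $(a,x,w)$ to $(a',x',w')$ if $a\ne a'$ and $w+a'x=w'+ax'$ in $K$. This is a simple graph with valency $q(q-1)$. For $i\in F$, let $\pi_i$ and $\pi_i'$ be the partitions of $B$ according to the values of $x+ia\in F$ and $w+ax+ia\in K$, respectively.

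Let $\Tr$ be the trace from $F$ to $\mathbb F_2$, and $\chi(z)=(-1)^{\Tr z}$. For $a,\alpha,\beta\in F$ with $\Tr\beta=0$, let $f_{a,\alpha,\beta}$ be equal to $\chi(\alpha x+\beta w)$ on the triples $(a,x,w)$, and zero on triples with another first coordinate. These vectors form an orthogonal basis of $\mathbb R^B$. For $a'\ne a$, we have
$$(Mf_{a,\alpha,\beta})(a',x',w')=\chi(\beta ax'+\beta w')\sum_{x\in F}\chi\big((\alpha+\beta a')x\big).$$
So $Mf_{a,\beta b,\beta}=qf_{b,\beta a,\beta}$ for $\beta\ne0$ and $b\ne a$, and $M$ acts as $q(J-I)$ on the vectors $f_{a,0,0}$. The remaining vectors, $f_{a,\alpha,0}$ with $\alpha\ne0$ and $f_{a,\beta a,\beta}$ with $\beta\ne0$, span the kernel of $M$. The spaces $U(\pi_i)$ and $U(\pi_i')$ are spanned by
$$\sum_a\chi(\alpha ia)f_{a,\alpha,0}\quad(\alpha\ne0)\qquad\text{and}\qquad\sum_a\chi(\beta ia)f_{a,\beta a,\beta}\quad(\beta\ne0),$$
respectively. As $i$ runs through $F$, these vectors form an orthogonal basis of the kernel. Hence $M^2=q^2I$ on $Z$, and Lemma \ref{pairs} applies.

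The order and the valencies are as stated, and the graph is not of type (i), (ii), or (iv). A class of $\pi_i$ has minimum valency, and has two non-adjacent neighbors in $\pi_i'$. This does not happen in $\G(\D,m)$.
\end{proof}

These graphs have $\theta_1+\theta_2=2$ and $\delta\sim2^{-1/3}n^{2/3}$. So the second bound in Proposition \ref{large} is sharp up to the constant.

\subsection{Many valencies}

To let the factorization of $p$ vary, we replace some lines of a Desarguesian spread by the multiples of scattered subspaces (see \cite{BL}).

\begin{thm}\label{many}
For every $\varepsilon>0$ and every $\ell$, there are\\
{\rm (i)} a connected loopless multigraph with three $\L$-eigenvalues and more than $\ell$ distinct valencies, in which all edges are simple except for a proportion less than $\varepsilon$ that are double;\\
{\rm (ii)} a connected simple graph with four $\L$-eigenvalues and more than $\ell$ distinct valencies, in which one of the non-trivial eigenvalues has multiplicity less than $\varepsilon n$.
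\end{thm}

\begin{proof}
We may assume that $\varepsilon<1$, $\ell\ge5$, and $\ell\equiv1\pmod4$. Let $R>\ell/\varepsilon$ be a power of two, and let $q=p=R^\ell$, $F=\mathbb F_q$, and $B=F^2$. For $z\in F^2$, let $\chi_z$ be the character $x\mapsto(-1)^{\Tr(z\cdot x)}$ of $B$. For an additive subgroup $S$ of $F^2$, let $\pi(S)$ be the partition of $B$ into the cosets of the annihilator of $S$. It has $|S|$ classes, and $U(\pi(S))$ is spanned by the $\chi_z$ with $0\ne z\in S$. By a {\sl line} we mean one of the $q+1$ one-dimensional $F$-subspaces of $F^2$.

Let $\omega$ be a primitive element of $F$, and put $\nu_i=(R^i-1)/(R-1)$. For $1\le i\le\ell-1$, choose an $i$-dimensional $\mathbb F_R$-subspace $V_i$ of $F$, and let
$$S_i=\{(x,\omega^ix^R):x\in V_i\}.$$
A non-zero element of $S_i$ has slope $\omega^ix^{R-1}$. So $S_i$ meets exactly $\nu_i$ lines non-trivially, each in a one-dimensional $\mathbb F_R$-subspace. Different $i$ give different lines, because they are different modulo $R-1$. If $\lambda$ runs through $\nu_\ell$ representatives of $F^*/\mathbb F_R^*$, then the sets $\lambda S_i\setminus\{0\}$ partition the non-zero vectors on these $\nu_i$ lines.

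For each $\lambda$ and each $i<\ell/2$, pair $\pi(\lambda S_i)$ with $\pi(\lambda S_{\ell-i})$. This gives $a=\frac12(\ell-1)\nu_\ell$ pairs, which use $b=\nu_1+\dots+\nu_{\ell-1}$ lines. Both $a$ and $b$ are even, and $b<a<\frac12\varepsilon q$. Next, choose $q-a$ further lines $L$, and pair each $\pi(L)$ with a copy of the partition that has one class. We now have $q$ pairs with mutually orthogonal spaces. There are $2j+1$ lines left, where $j=\frac12(a-b)\ge1$; call them $L_0,\dots,L_{2j}$. The space $Z$ is spanned by the $\chi_z$ with $z\ne0$ on one of these lines.

Let $E_i$ be the $01$-matrix of the equivalence relation of $\pi(L_i)$. Then $E_i\chi_z=q\chi_z$ if $z\in L_i$, and $E_i\chi_z=0$ otherwise. The annihilators of distinct lines are distinct lines, so the supports of the $E_i$ meet only on the diagonal. Hence
$$M=J-E_0+\sum_{i=1}^j(E_i-E_{j+i})$$
has zero diagonal, entries in $\{0,1,2\}$, and row sums $q(q-1)$. It vanishes on the spaces $U(\pi)$ of all our pairs, and $M^2=q^2I$ on $Z$. By Lemma \ref{pairs}, we obtain a multigraph with three $\L$-eigenvalues. Its valencies are the $\ell+1$ numbers $(q+1)R^i$ with $0\le i\le\ell$. The double edges lie inside $B$, where they account for a proportion $2j/q<\varepsilon$ of the edges, counted with multiplicity. This proves (i).

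For (ii), take $M=J-E_0$ instead. This gives a simple graph with the same valencies, and with one extra $\L$-eigenvalue $1$, whose multiplicity is $2j(q-1)<\varepsilon n$.
\end{proof}

\section{Concluding remarks}

The double edges in Theorem \ref{many}(i) cannot be avoided by a better choice of $M$. Indeed, suppose that $q$ and $p$ are powers of two, that $M$ is a $01$-matrix, and that $M^2=q^2I$ on $Z$. Each element of $B$ has $q(q-1)/|\pi|$ neighbors in each class of $\pi$, so $|\pi|\le q$. Hence $|\pi_i|+|\pi_i'|\le q+p/q$, with equality only for the factorization $p=q\cdot(p/q)$. On the other hand, computing $\tr M^2$ in two ways gives $\sum_i(|\pi_i|+|\pi_i'|)=q^2+p$. So equality holds for all pairs, and the graph has at most two valencies.

Thus the question of Van Dam and Omidi remains open for simple graphs with $n^c<\delta<8n^{3/4}$, and we know of no simple graph with three $\L$-eigenvalues and four valencies. The multigraphs of Theorem \ref{many} have $\delta$ of order $\sqrt n$, and they show that a proof of an absolute bound would have to use that the edges are simple.

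It would also be interesting to find the best exponents in Theorem \ref{main}. By Proposition \ref{sharp}, the upper one lies between $2/3$ and $3/4$. We have made no attempt to compute a value for $c$.

\end{document}
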